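# The Gittins Policy in the M/G/k Queue: A Small Reserve Gives a Load-Independent Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scully and Harchol-Balter proved that the Gittins policy minimizes mean holding cost in a single-server queue with batch Poisson arrivals and jobs modeled as Markov processes. For $k$ servers, the best general guarantee in the literature loses an additive term of order $\log\frac{1}{1-\rho}$ at load $\rho$. For service times of infinite variance, that term can be as large as the optimal cost itself.

We remove the logarithm. Our policy runs Gittins while holding a few short jobs in reserve. Its mean holding cost on $k$ servers exceeds the optimal cost on one server of the same total speed by at most a constant that does not depend on the load. The result covers preemptible jobs with bounded holding costs that do not increase in mean during service, and it needs no moment beyond the first. It yields a policy with heavy-traffic optimal mean response time in the M/G/k for every service time distribution. We also show that unmodified Gittins can lose a logarithmic term, and can fail to be heavy-traffic optimal, when jobs arrive in batches.

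## I. Introduction

Mean response time, its weighted versions, and mean slowdown are all mean holding costs. With one server and Poisson arrivals, one policy minimizes each of them. The *Gittins* policy [2] computes a rank for each job from what is known about that job, and it serves the job of least rank. Scully and Harchol-Balter [1] proved its optimality in a very general model, the $\mathrm{M_B/G_{MP}/1}$ queue.

How much of this theorem survives when the server is split into $k$ servers of speed $1/k$? The single-server optimum remains a lower bound. The obvious policy, which we call Gittins-$k$, serves the $k$ jobs of least rank. For equal holding costs it is known to come within $O(\Lambda)$ of the lower bound, where
$$\Lambda=\log\frac1{1-\rho}.$$
This error is negligible in heavy traffic when service times have slightly more than two moments. For Pareto service times of infinite variance, however, the optimal mean number of jobs is itself of order $\Lambda$. To our knowledge, no policy has been proved heavy-traffic optimal in that case, even with known service times. Table I summarizes the situation.

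**Table I. Additive gap to optimal as $\rho\to1$, for a fixed job model and fixed $k$**

| Model | Holding cost | Policy | Gap | Prior Result |
|---|---|---|---|---|
| $\mathrm{M_B/G_{MP}/1}$ | by state | Gittins | $0$ | 1 |
| Finitely many classes, exponential or nonpreemptive | by class | Gittins-$k$ | $O(1)$ | 2 |
| M/G/k, known service times | all equal | SRPT-$k$ | $O(\Lambda)$ | 3 |
| $\mathrm{M/G_{MP}/}k$ and $\mathrm{G/G_{MP}/}k$ | all equal | Gittins-$k$ | $O(\Lambda)$ | 4, 5 |
| $\mathrm{M_B/G_{MP}/}k$ | by state (Section III-B) | Reserve-Gittins | $O(1)$ | this paper |

We show that the single-server optimum can be matched on $k$ servers *up to a constant, at all loads*. Our contributions are the following.

- We define the *Reserve-Gittins* policy, which is Gittins when $k=1$ (Section IV).
- We state (Section V) and prove (Sections VI and VII) that its gap is bounded uniformly in the load. Heavy-traffic optimality for all service time distributions follows.
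- We show that Gittins-$k$ has neither property in this model (Proposition 5.3).

## II. History of Gittins with Several Servers

Earlier results have at least one of three limitations:

1. *One server.*
2. *Restricted jobs:* finitely many classes, with exponential or nonpreemptive service.
3. *A gap that grows with load*, so that heavy-traffic optimality needs a tail condition.

### A. One Server: Exact Optimality

See [1] for the history of the single-server problem. Its most general solution is our starting point.

**Prior Result 1** (Scully and Harchol-Balter [1]).
*Model:* $\mathrm{M_B/G_{MP}/1}$, possibly with nonpreemptible states.
*Holding costs:* Any positive function of the job's state.
*Limitation:* 1.

### B. 2000s: Constant Gaps for Restricted Jobs

**Prior Result 2** (Glazebrook and Niño-Mora [3]; Glazebrook [4]).
*Model:* Preemptive M/M/k or, under an extra condition, nonpreemptive M/G/k, both with feedback.
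*Holding costs:* By class.
*Limitation:* 2.

### C. 2018–2024: Logarithmic Gaps for General Jobs

**Prior Result 3** (Grosof, Scully, and Harchol-Balter [5]).
*Model:* M/G/k with known service times, where Gittins is Shortest Remaining Processing Time (SRPT).
*Holding costs:* Equal.
*Limitation:* 3.

**Prior Result 4** (Scully, Grosof, and Harchol-Balter [6], sharpened in [7, 8]).
*Model:* Preemptive M/G/k with Markov-process jobs.
*Holding costs:* Equal.
*Limitation:* 3. The bound on the gap in mean number of jobs is about $3.775(k-1)\Lambda$.

**Prior Result 5** (Hong and Scully [9]).
*Model:* As above, with renewal arrivals and setup times.
*Holding costs:* Equal.
*Limitation:* 3.

### D. 2025–2026: Departing from Rank Order

Grosof and Hurtado-Lange [10] beat SRPT-$k$ at every load by occasionally delaying a short job to keep the servers busy later. Theirs is the closest idea to ours. They prove a strict improvement, but not a smaller order for the gap. Xie, Scully, Righter, and Grosof [11] obtain heavy-traffic optimality in the generalized switch, for bounded service times.

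Our reserve is also a safety stock, as used for parallel servers by Bell and Williams [12]. Letting such a stock vary with the system's state is an idea of Meyn [13].

## III. System Model: the $\mathrm{M_B/G_{MP}/}k$ Queue

We use the jobs and arrivals of [1], with $k$ servers of speed $1/k$.

### A. Jobs and Arrivals

After receiving $a$ units of service, a job is in state $X(a)$. Here $X$ is a strong Markov process, absorbed at the job's service time $S$. The state is what the scheduler knows about the job. It might be the remaining service time, if that is known, or merely the attained service. We write $\mathbb E_x$ for expectation starting from state $x$, and $\mu(x)=\mathbb E_x[S]$.

Batches of jobs arrive as a Poisson process. A batch is a list of initial states, drawn from an arbitrary distribution with finite mean length. Given their initial states, jobs evolve independently. Jobs arrive at rate $\lambda$ and batches at rate $\lambda_B\le\lambda$. The load is $\rho=\lambda\mathbb E[S]<1$, where an expectation with no subscript refers to a typical job.

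### B. Holding Costs and Objective

A job in state $x$ costs $h(x)>0$ per unit time, and a completed job costs nothing. We assume that

- every state is preemptible,
- $h$ is bounded, and we scale costs so that $h\le1$, and
- $h(X(a))$ is a supermartingale.

The last condition holds whenever each job has a fixed weight, whether or not the scheduler knows it. An unknown weight is replaced by its conditional mean, as in [1, Section V-A]. The model thus includes mean response time, weighted mean response time with bounded weights, and mean slowdown with service times bounded away from zero.

The objective is $\mathbb E[H]$, the steady-state mean of the total holding cost rate.

### C. Policies

A policy serves job $i$ at rate $u_i(t)\le1/k$, with $\sum_iu_i(t)\le1$. It is *nonclairvoyant*: it uses only the observed history $\mathcal F_t$. We write $a_i(t)$ for job $i$'s attained service and $I(t)=1-\sum_iu_i(t)$ for the idle capacity.

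Let $H^*$ be the mean holding cost of Gittins on one server of speed $1$. That server can imitate any $k$-server policy, so $H^*$ is a lower bound for all of them by [1].

### D. Technical Foundations

We work under the same kind of conventions as [1, 6, 9]. Optimal stopping theory applies to the job process. The paths of $h(X(a))$ and $\mu(X(a))$ are right-continuous, as are those of $g_r(X(a))$ and $D_r(a)$, defined below. Policies that serve by rank are well defined, and each server holds one job at a time. Processor sharing among tied jobs is read as the limit of fast alternation, so a job changes state only while it holds a server.

Competing policies are assumed to have a steady state. We prove that ours has one.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They depend on $k$, the job process, $h$, and the batch distribution, but **never on $\lambda$**. Note that $\lambda\le1/\mathbb E[S]\le C$.

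## IV. The Reserve-Gittins Policy

Gittins-$k$ falls behind a single server when the short jobs run out and one long job is left at the front of the queue. That job can use only one server, so the others idle or work on still longer jobs. We avoid this by saving a few short jobs to occupy the other $k-1$ servers.

A large reserve would itself be costly. We therefore keep one only for a while after a shortage, and rarer shortages trigger larger reserves.

### A. Gittins Rank

The *rank* of a state is the reciprocal of its Gittins index:
$$\operatorname{rank}(x)=\inf_\tau\frac{\mathbb E_x[\tau]}{h(x)-\mathbb E_x[h(X(\tau))]},$$
where $\tau\le S$ ranges over stopping times with positive denominator. A job is *$r$-good* if its rank is at most $r$, and *$r$-bad* otherwise. Define
$$D_r(a)=\min\bigl\{S,\ \inf\{b\ge a:\operatorname{rank}(X(b))>r\}\bigr\},\qquad S_r=D_r(0),\qquad \Delta(r)=1-\lambda\mathbb E[S_r].$$
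Thus $S_r$ is the service a job receives before it first becomes $r$-bad or completes. The function $\Delta$ is nonincreasing, right-continuous, and at least $1-\rho$.

As $r$ goes from $0$ to $\infty$, the mean $\mathbb E[S_r]$ goes from $0$ to $\mathbb E[S]$ (Lemma 6.1). Choose the unit of time so that $1$ is the least $r$ with $\mathbb E[S_r]\ge(1-\frac1{4k})\mathbb E[S]$. This choice does not depend on $\lambda$, and it gives
$$\Delta(r)\ge\frac1{4k}\qquad\text{for }r<1.\tag{1}$$

### B. Which Jobs May Be Reserved

For an integer $K$, a job's *reserve phase* is its first $Z$ units of service, where
$$Z=\min\bigl\{S_1,\ K,\ \inf\{a:\mu(X(a))>K\}\bigr\}.$$
During this phase the job is $1$-good and has mean remaining service time at most $K$. A job is *eligible* if its batch has at most $K$ jobs and its initial state $x$ has $\mathbb E_x[Z]\ge1/K$.

The process $\mu(X(a))$ is a nonnegative supermartingale, so its supremum is finite. Hence $Z\mathbf 1(\text{eligible})\uparrow S_1$ almost surely as $K\to\infty$. Fix $K$ such that $\mathbb E[Z;\text{eligible}]\ge(1-\frac1{2k})\mathbb E[S]$.

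Let $Y$ be the sum of $Z$ over the eligible jobs of a batch. Then
$$\lambda_B\mathbb E[Y]\ge\frac{k-1}k+\frac1{4k}\qquad\text{whenever }\rho\ge1-\frac1{4k}.\tag{2}$$
So at high load, reserve phases arrive faster than $k-1$ servers can serve them.

### C. Levels

For $r\ge1$, let
$$\ell(r)=\inf_{1\le s\le r}\Bigl\{s+\log\frac{\Delta(s)}{\Delta(r)}\Bigr\}.$$
*Level $j$* is the set of $r\ge1$ with $\lfloor\ell(r)\rfloor=j$. A level is high only if $r$ is large and $\Delta(r)$ is small.

**Lemma 4.1.**

(i) The function $\ell$ is nondecreasing and right-continuous, and $1\le\ell(r)\le r$.

(ii) If $1\le r\le r'$, then $\Delta(r')\le e^{\ell(r)-\ell(r')}\Delta(r)$.

(iii) Level $j$ is the union of a *head*, of length at most $1$, and at most $j$ *tail intervals*. Each tail interval contains its left endpoint, and $\Delta$ varies on it by a factor of at most $e$.

*Proof.* Every term in the infimum is at least $1$, and $s=r$ gives $r$. Let $r\le r'$. Passing from $r$ to $r'$ adds $\log(\Delta(r)/\Delta(r'))\ge0$ to each term with $s\le r$. The new terms, with $s>r$, exceed $\ell(r)$. This proves monotonicity and (ii), and together they give right-continuity.

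Level $j$ lies in $[j,\infty)$. Let its head be its part in $[j,j+1)$. For any other $r$ in the level, some $s<j+1$ has $\log(\Delta(s)/\Delta(r))<j$. Hence $0\le\log(\Delta(j+1)/\Delta(r))<j$. Split these $r$ according to the integer part of this logarithm. ∎

Write $r_j$ for the least point of a nonempty level $j$. By (ii), $\Delta(r_j)\le e^{1-j}$, so only finitely many levels are nonempty. We ignore the empty ones.

### D. The Policy

If $k=1$ or $\rho<1-\frac1{4k}$, Reserve-Gittins is simply Gittins-$k$. Otherwise it divides the jobs between a *pool* and a *reserve*. Let $Q(t)$ be the number of jobs in the reserve, and let $N_r(t)$ be the number of $r$-good jobs in the whole system. The system is *$r$-short* when
$$Q(t)\le k-1\quad\text{and}\quad N_r(t)\le k.$$

**Definition 4.2.** Let $T_j=\exp(j^{2/3})$ and $R_j=\lceil j^{3/4}\rceil$. *Reserve-Gittins* (RG) follows three rules.

- **Capacity.** *Timer $j$* is on at time $t$ if the system was $r_j$-short at some moment in $(t-T_j,t]$. The reserve's capacity $R(t)$ is the largest $R_j$ whose timer is on, or $0$ if none is on.
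- **Membership.** Eligible arrivals join the reserve as long as there is room, and all other arrivals join the pool. A reserve job moves to the pool when its reserve phase ends, unless it has completed. When the capacity drops, the newest reserve jobs move to the pool as needed.
- **Service.** If the pool has at least $k$ jobs that are $1$-good, serve its $k$ jobs of least rank. Otherwise, serve the oldest $\min\{Q(t),k-1\}$ reserve jobs, and give the remaining servers to pool jobs in order of increasing rank.

## V. Scope of the Result

**Theorem 5.1.** *Fix $k$, a job process, holding costs, and a batch distribution as in Section III. There is a constant $C$, equal to $0$ when $k=1$, such that at every load $\rho<1$ and for every nonclairvoyant policy $\pi$,*
$$\mathbb E[H^{\mathrm{RG}}]\le H^*+C\le\mathbb E[H^\pi]+C.$$

For $k=1$ this is the optimality theorem of [1], for the job models considered here. That theorem also allows nonpreemptible states and arbitrary positive costs, which we do not extend to $k\ge2$.

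For $k\ge2$, the order of the gap to $H^*$ is the best possible. In the M/M/2 with unit costs, for instance, the optimal cost is $H^*+\rho/(1+\rho)$.

### A. Heavy-Traffic Optimality

**Corollary 5.2.** *Suppose also that $\inf_xh(x)>0$, as for mean response time, and that $H^*<\infty$. Then as $\rho\to1$,*
$$\frac{\mathbb E[H^{\mathrm{RG}}]}{\inf_\pi\mathbb E[H^\pi]}\le1+O(1/\Lambda).$$

### B. Unmodified Gittins Is Not Enough

**Proposition 5.3.** *Let $k\ge2$ and $h=1$. Let each batch consist of $k$ jobs with the same known service time $S$, where $\mathbb P(S>s)=s^{-3/2}$ for $s\ge1$. Then*
$$\mathbb E[H^{\text{Gittins-}k}]\ge\inf_\pi\mathbb E[H^\pi]+\frac{k-1}3\Lambda-C,\qquad\liminf_{\rho\to1}\frac{\mathbb E[H^{\text{Gittins-}k}]}{\inf_\pi\mathbb E[H^\pi]}\ge\frac{4k}{3k+1}>1.$$

In the batch model of [1], therefore, no sharper analysis of Gittins-$k$ could give Theorem 5.1.

## VI. The Gittins Game and the Cost of Lapses

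This section develops three tools. Sections VI-A and VI-B mostly adapt known material. Section VI-C proves a bound that lets us charge separately for different stretches of time.

### A. The Gittins Game

Let $w_r(x)=\mathbb E_x[S_r]$. The value of the *Gittins game* is
$$g_r(x)=\inf_\tau\mathbb E_x[\tau+rh(X(\tau))].$$
We use two facts from [1, Sections VI and VII-C]. The infimum is attained by $\tau=S_r$, and for $s>0$,
$$\frac{g_s(x)}s=\int_s^\infty\frac{w_r(x)}{r^2}\,dr,\qquad h(x)=\int_0^\infty\frac{w_r(x)}{r^2}\,dr.\tag{3}$$
In [1] one stops at rank $\ge r$ rather than $>r$. Our rule is the limit of theirs as the threshold decreases to $r$, so it is also optimal and gives the same integrals.

**Lemma 6.1.**

(i) $w_r(x)\le r$ and $\mathbb E_x[S_r^2]\le2r^2$.

(ii) $\mathbb E[S_r]\to\mathbb E[S]$ as $r\to\infty$.

(iii) $g_r(X(a))$ is a supermartingale.

*Proof.* (i) We have $w_r\le g_r\le rh\le r$. By the Markov property, $\mathbb E_x[S_r^2]=2\,\mathbb E_x\int_0^{S_r}w_r(X(a))\,da\le2r^2$.

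(ii) Comparing $S_r$ with $\tau=S$ gives $\mathbb E[h(X(S_r))]\le\mathbb E[S]/r\to0$. A nonnegative supermartingale is absorbed at $0$ once it or its left limit reaches $0$. So $h(X(a))$ is bounded away from $0$ on compact subsets of $[0,S)$. By Fatou's lemma, $\lim_rS_r=S$ almost surely.

(iii) Let $\tau=S_r$. From time $a$ onward, one may stop at $\max\{\tau,a\}$. Since $h(X)$ is a supermartingale,
$$\mathbb E_x[g_r(X(a))]\le\mathbb E_x\bigl[(\tau-a)^++rh(X(\max\{\tau,a\}))\bigr]\le\mathbb E_x[\tau+rh(X(\tau))]=g_r(x).\qquad∎$$

### B. $r$-Work, Lapses, and Loss

Imagine that each job's path is drawn on arrival but hidden from the scheduler. The *$r$-work* of job $i$ is $W_{r,i}(t)=D_{r,i}(a_i(t))-a_i(t)$. It is zero for $r$-bad jobs, and its mean given $\mathcal F_t$ is $w_r$ of the job's state. Let $W_r(t)$ be the total over the jobs present. Then (3) gives the identity of [1, 6], called WINE in [8]:
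$$\mathbb E[H]=\int_0^\infty\frac{\mathbb E[W_r]}{r^2}\,dr.\tag{4}$$

For each job $i\ge1$, let $\Gamma_{r,i}$ be the measure with distribution function $t\mapsto D_{r,i}(a_i(t))$. Treat idleness as a job $0$, with $\Gamma_{r,0}(dt)=I(t)\,dt$ and $W_{r,0}=0$. Put $\Gamma_r=\sum_{i\ge0}\Gamma_{r,i}$. Each arriving job adds its $S_r$ to $W_r$, and between arrivals
$$dW_r=-dt+\Gamma_r(dt).\tag{5}$$
The long-run rate of $\Gamma_r$ is $(1-\rho)+\lambda\mathbb E[S-S_r]=\Delta(r)$.

Call the times that carry $\Gamma_{r,i}$ the *$r$-lapses caused by $i$*. For $dD_r$-almost every $a$, the job is $r$-bad at attained services arbitrarily close below $a$. So immediately before an $r$-lapse, a server is idle or is serving the $r$-bad job that causes the lapse, and $W_{r,i}(t-)=0$.

**Definition 6.2.** For a random set of times $A$, the *loss* $L_r(A)$ is the long-run rate of
$$\sum_{i\ge0}\int_A\bigl(W_r(t)-W_{r,i}(t)\bigr)\,\Gamma_{r,i}(dt).$$
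We write $L_r$ when $A$ is the set of all times.

The next lemma is a work decomposition law in the tradition of [14, 15, 6].

**Lemma 6.3.** *Under any policy,*
$$H^*\le\mathbb E[H]\le H^*+\int_0^\infty\frac{L_r}{r^2\Delta(r)}\,dr.$$

*Proof.* Let $W_r^0$ be the steady-state workload of a unit-speed queue to which each job brings work $S_r$. Let $W_r'$ be the height of $W_r$ at a typical unit of $\Gamma_r$, where each jump is spread uniformly over the heights it crosses. Let $\kappa(\theta)=\lambda_B\mathbb E[1-e^{-\theta\sum S_r}]$, where the sum is over a batch.

Rate conservation for the bounded process $e^{-\theta W_r}$, together with (5), gives
$$\mathbb E[e^{-\theta W_r}]=\frac{\theta\Delta(r)}{\theta-\kappa(\theta)}\,\mathbb E[e^{-\theta W_r'}].$$
The fraction is the Pollaczek–Khinchine transform of $W_r^0$. Hence $\mathbb E[W_r]=\mathbb E[W_r^0]+\mathbb E[W_r']$, with infinite values allowed.

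The quantity $\Delta(r)\mathbb E[W_r']$ is the rate at which $\Gamma_r$ increases $W_r^2/2$. The continuous part of $\Gamma_r$ contributes exactly what it contributes to $L_r$. At a time when the measures $\Gamma_{r,i}$ have atoms $y_i$, the increase is
$$\frac12\sum_iy_i^2+\Bigl(W_r(t-)\sum_iy_i+\sum_{i<i'}y_iy_{i'}\Bigr).$$
The bracket is at most $\sum_iy_i(W_r(t)-W_{r,i}(t))$. The terms $y_i^2/2$ accrue at a rate $J_r$ that depends only on the jobs' paths and not on the policy. Therefore
$$\mathbb E[W_r]=\mathbb E[W_r^0]+\frac{J_r+E_r}{\Delta(r)},\qquad0\le E_r\le L_r,\tag{6}$$
where $E_r$ is the rate of the continuous part plus the brackets.

Under single-server Gittins, no other job is $r$-good at an $r$-lapse, so $E_r=L_r=0$. Now apply (4). ∎

### C. Bounding Loss by Counting Jobs

**Lemma 6.4.** *Suppose the system regenerates, with finite mean cycle length. Let $n(t)$ be a nonnegative integer-valued process that is adapted and left-continuous and regenerates with the system. Let $\mathcal R\subseteq(0,\infty)$. Suppose that for each $r\in\mathcal R$, at every $r$-lapse $t\in A_r$, at most $n(t)$ jobs other than its cause are $r$-good. Then*
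$$\int_{\mathcal R}\frac{L_r(A_r)}{r^2}\,dr\le\mathbb E[n].$$

*Proof.* Let $U_{r,i}(t)$ be the total $r$-work of the $n(t)$ jobs of least rank other than $i$, or of all other jobs if there are fewer. Break ties by order of arrival. At the lapses in question, $W_r-W_{r,i}\le U_{r,i}$.

The choice of jobs does not depend on $r$. So $U_{r,i}(t)$ is nondecreasing in $r$, and by (3),
$$\mathbb E\Bigl[\int_0^\infty\frac{U_{r,i}(t)}{r^2}\,dr\Bigm|\mathcal F_t\Bigr]\le n(t).$$
Since $I(t)+\sum_iu_i(t)=1$, it suffices to show that for each job $i$ in a cycle, replacing $\Gamma_{r,i}(dt)$ by $u_i(t)\,dt$ gives an upper bound.

Fix $i$, and let $U_r(a)$ be the value of $U_{r,i}$ at the first time job $i$ has attained service $a$. We must show
$$\mathbb E\int_0^\infty\frac{dr}{r^2}\int_{(0,S]}U_r(a)\,dD_r(a)\ \le\ \mathbb E\int_0^\infty\frac{dr}{r^2}\int_0^SU_r(a)\,da.\tag{7}$$
Reveal all arrivals and all other jobs' paths at the outset. Job $i$'s path remains Markov in the resulting filtration, indexed by $a$. The time at which job $i$ reaches $a$ is adapted and left-continuous in $a$. So are $n$ and the other jobs' attained services at that time. Hence $U_r(a)$ is predictable. We prove (7) for every nonnegative predictable $U_r(a)$ that is nondecreasing in $r$.

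First take $U_r(a)=\mathbf 1(r\ge s)\mathbf 1(a'<a\le a'')\mathbf 1_G$, where the event $G$ is known at $a'$. Given the path up to $a$, the mean of $D_r(a)$ is $\min\{a,S\}+w_r(X(a))$. By (3), the left side of (7) minus the right side equals
$$\frac1s\,\mathbb E\bigl[g_s(X(a''))-g_s(X(a'));\,G\bigr].$$
This is at most $0$ by Lemma 6.1(iii). For fixed $s$, both sides of (7) define finite measures on the predictable $\sigma$-field. So (7) holds for $\mathbf 1(r\ge s)$ times any nonnegative predictable process, and for countable sums of such terms.

For general $U$, fix $\gamma>1$ and set $\tilde U_r=U_{\gamma^{m+1}}$ for $r\in[\gamma^m,\gamma^{m+1})$, $m\in\mathbb Z$. For each $M$, the process $\tilde U_r\mathbf 1(r\ge\gamma^{-M})$ is a sum of the kind just treated. Hence (7) holds for $\tilde U$. Because $U_r\le\tilde U_r\le U_{\gamma r}$, it holds for $U$ with an extra factor $\gamma$ on the right. Let $\gamma\downarrow1$. ∎

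## VII. Proving the Constant Gap

The proof of Theorem 5.1 has four steps.

- We describe the state of the system at a lapse under RG (Section VII-A).
- We construct a policy-independent quantity that tends to be small when there are few $r$-good jobs, and we bound its lower tail (Section VII-B).
- We deduce that under RG, $r$-shortages occupy much less than a $\Delta(r)$ fraction of time when the level of $r$ is high (Section VII-C).
- We add up the losses (Section VII-D).

### A. Structure of Lapses

**Lemma 7.1.** *Under RG, the system regenerates when it empties, and the mean cycle length is finite.*

*Proof.* An empty system is $r$-short for every $r$, so all timers are freshly set and the past is forgotten.

Start empty. In $[0,t]$, the expected time with an idle server is at least $(1-\rho)t$. The expected time during which a job with $\mu>M$ is in service is at most
$$k\lambda t\,\mathbb E\int_0^S\mathbf 1(\mu(X(a))>M)\,da,$$
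which is below $(1-\rho)t/2$ for large $M$.

When a server is idle, all pool jobs are in service. So for an expected time of at least $(1-\rho)t/2$, the conditional mean of the total remaining work is at most $kM+K\max_jR_j$. A nonempty system works at rate at least $1/k$. From any such moment, the system is therefore empty a fixed time later with probability bounded below. The long-run fraction of time it is empty is thus positive, which implies a finite mean cycle. ∎

For $k=1$, Theorem 5.1 follows from Lemma 6.3. If $\rho<1-\frac1{4k}$, the policy is Gittins-$k$, and at most $k$ jobs are $r$-good at any $r$-lapse. Lemmas 6.3 and 6.4, with $n=k$ and $\Delta\ge\frac1{4k}$, then bound the gap by $4k^2$. In the rest of the proof, $k\ge2$ and $\rho\ge1-\frac1{4k}$.

**Lemma 7.2.** *Let $t$ be an $r$-lapse under RG.*

(i) *If $r<1$, at most $Q(t-)+2k$ jobs are $r$-good at $t$.*

(ii) *If $r\ge1$ and $Q(t-)\ge k$, every $r$-good job other than the cause was in the reserve at $t-$.*

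(iii) *If $r\ge1$ and $Q(t-)\le k-1$, the system is $r$-short at $t-$ and at $t$.*

*Moreover, for $r\ge1$, an $r$-short system stays $r$-short until the next arrival.*

*Proof.* Arrival times almost surely carry no mass of $\Gamma_r$, so we ignore them. Immediately before $t$, some server is idle or is serving an $r$-bad job.

(i) At that moment the pool has fewer than $k$ jobs that are $r$-good, since otherwise they would occupy all the servers. At most $k$ jobs, those in service, can become $r$-good at $t$.

(ii) Whenever $Q\ge k$, at least $k-1$ servers hold $1$-good jobs, and the remaining server takes the pool job of least rank. The lapse is due to that server. So all pool jobs are $r$-bad, and the other servers hold reserve jobs.

(iii) Suppose $Q\le k-1$ and a server is idle or holds an $r$-bad job. Then the pool has fewer than $k$ jobs that are $1$-good, so the whole reserve is in service. The pool is served by rank, so all its $r$-good jobs are in service too. Every job that is $r$-good, or is about to become so, thus holds a server. This gives $N_r\le k$.

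For the last claim, between arrivals $Q$ cannot increase, and $N_r$ can increase only in the situation just described. ∎

### B. Having Few $r$-Good Jobs Is Unlikely

**Lemma 7.3.** *There is a constant $\beta_0$, independent of $\lambda$, with the following property. For each $r$ in level $j$, there is a nonnegative stationary process $\Phi(t)$, determined by the arrivals and the jobs' paths, such that:*

(i) *Under any policy, $\mathbb E[\Phi(t)\mid\mathcal F_t]\le4N_r(t)$.*

(ii) *Let a unit-speed queue start empty at time $t_0$ and receive all work arriving after $t_0$. If it is empty at $t\ge t_0$, then $\Phi(t)\le\Phi(t_0)$.*

(iii) *For all $\beta\ge\beta_0$, we have $\mathbb E[e^{-\beta\Phi}]\le\Delta(r)\,e^{Cj/\beta}$.*

*Proof.* Pick $s\in[1,r]$ with $s+\log(\Delta(s)/\Delta(r))<j+1$. Cut the first $S_r$ units of each job into two *pieces*. The first has size $S_s$ and *cap* $s$. The second has size $S_r-S_s$ and cap $r$. Discard empty pieces.

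The *class* of a piece is the least integer $m\ge0$ with $2^m\ge\min\{\text{size},\text{cap}\}$. Classes run from $0$ to $\bar m=\lceil\log_2r\rceil$. A piece of class $m\ge1$ has size greater than $2^{m-1}$.

Send both pieces, at their job's arrival time, to an auxiliary unit-speed server that gives preemptive priority to lower classes. Let $V_m$ be its unfinished work of class $m$, and set
$$\Phi=\sum_m2^{-m}V_m.$$
This is a positive combination of the partial sums $V_0+\dots+V_m$. Each partial sum is the workload of a work-conserving queue.

(i) Each partial sum is at most the corresponding amount of unfinished work in the real system. There, a piece of class $m$ with unfinished amount $z$ contributes $2^{-m}z\le1+z/\text{cap}$. Only $r$-good jobs have unfinished pieces. Their two unfinished amounts are at most their $s$-work and their $r$-work, whose conditional means are at most $s$ and $r$. So each $r$-good job contributes at most $4$ in conditional mean.

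(ii) If the queue is empty at $t$, then at most $t-u$ work arrived in $(u,t]$, for every $u\in[t_0,t]$. By the reflection formula for workload, no partial sum is larger at $t$ than at $t_0$.

(iii) We use an inequality version of the recursion behind product formulas for ordered workloads (compare Kella [16]). For $0\le m\le\bar m+1$, let $\delta_m$ be $1$ minus the load of the classes below $m$. Let $q_m$ be the arrival rate of pieces of class at least $m$. Define
$$\zeta_m=q_m/\delta_m,\qquad b_m=2^m\zeta_m,\qquad F_m=\mathbb E[e^{-\beta\Phi};\,V_0=\dots=V_{m-1}=0].$$
Then $F_0=\mathbb E[e^{-\beta\Phi}]$ and $F_{\bar m+1}=\delta_{\bar m+1}=\Delta(r)$.

Fix $m\le\bar m$, and apply rate conservation to
$$f=\exp\Bigl(-\zeta_m\sum_{i<m}V_i-\beta\sum_{i\ge m}2^{-i}V_i\Bigr).$$
Service increases $f$ at mean rate at least $\zeta_m(\mathbb E[f]-F_m)+\beta2^{-m}(F_m-F_{m+1})$. The function $1-e^{-y}$ is subadditive and is at most $\min\{y,1\}$. So arrivals decrease $f$ at mean rate at most
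$$\bigl(\zeta_m(1-\delta_m)+q_m\bigr)\mathbb E[f]=\zeta_m\mathbb E[f].$$
Comparing the two rates gives
$$(1-b_m/\beta)F_m\le F_{m+1}.\tag{8}$$

It remains to bound the $b_m$. We have $b_0\le2\lambda\le C$. Let $d_i=1-\delta_{i+1}/\delta_i\in[0,1]$. For $m\ge1$, the lower bound on piece sizes gives $q_m\le\sum_{i\ge m}2^{1-i}(\delta_i-\delta_{i+1})$. Hence
$$b_m\le2\sum_{i\ge m}2^{m-i}d_i\le4,\qquad\sum_{m\ge1}b_m\le4\sum_id_i.$$
All first pieces have class at most $i_0=\lceil\log_2s\rceil$, so $\delta_{i_0+1}\le\Delta(s)$. Using $d_i\le\log(\delta_i/\delta_{i+1})$ for $i>i_0$, we get
$$\sum_id_i\le i_0+1+\log\frac{\Delta(s)}{\Delta(r)}\le j+3.$$
Choose $\beta_0$ so that $b_m/\beta_0\le1/2$ always holds. Multiplying the inequalities (8) gives
$$F_0\le\Delta(r)\exp\Bigl(2\sum_mb_m/\beta\Bigr)\le\Delta(r)e^{Cj/\beta}.\qquad∎$$

### C. Shortages Are Rare

**Lemma 7.4.** *Under RG, for $r$ in level $j$,*
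$$\mathbb P(r\text{-short})\le e^{C\sqrt j}\,T_j^{-1/2}\Delta(r),\qquad\mathbb P(\text{timer }j\text{ is on})\le e^{C\sqrt j}\,T_j^{1/2}\Delta(r_j).$$

*Proof.* Work in steady state and write $T=T_j$. Let $\tau$ be the infimum of the times $t\ge0$ at which the system is $r$-short, and let $A=\{\tau<T\}$.

*Step 1: few windows of length $T$ contain a shortage.* Lemma 7.3(iii) with $\beta=\beta_0\sqrt j$ gives
$$\mathbb P(\Phi\le8k)\le e^{8k\beta}\,\mathbb E[e^{-\beta\Phi}]\le e^{C\sqrt j}\Delta(r).$$
On $A$, Lemma 7.3(i) gives $\mathbb E[\Phi(\tau)\mid\mathcal F_\tau]\le4k$. (If the shortage holds only just after $\tau$, it lasts until the next arrival. Apply the bound at $\tau+\epsilon$ and use Fatou's lemma.) So $\Phi(\tau)\le8k$ with conditional probability at least $1/2$.

Start the queue of Lemma 7.3(ii) at $\tau$. It is independent of $A$ and $\Phi(\tau)$. Its idle time in $[\tau,\tau+T]$ is at least $T$ minus the work that arrives. By Jensen's inequality, its mean idle time is at least $\mathbb E[(T-\bar wP)^+]$. Here $\bar w$ is the mean work per batch, and $P$ is Poisson with mean $\lambda_BT\le T/\bar w$. This expectation is at least $c\sqrt T$ for $T\ge1$, by the central limit theorem.

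If $\Phi(\tau)\le8k$, then $\Phi\le8k$ throughout that idle time. Counting the time in $[0,2T]$ with $\Phi\le8k$ gives $\frac12c\sqrt T\,\mathbb P(A)\le2T\,\mathbb P(\Phi\le8k)$. Therefore
$$\mathbb P(A)\le e^{C\sqrt j}\,T^{1/2}\Delta(r).\tag{9}$$
Taking $r=r_j$ proves the bound on the timer.

*Step 2: such a window contains only a constant amount of shortage.* An $r$-short system is also $r_j$-short. So on $A$, the capacity is at least $R_j$ throughout $(\tau,T)$.

Let $\hat Z(t)$ be the total unfinished reserve phase of the oldest $\min\{Q(t),R_j\}$ reserve jobs. On $(\tau,T)$, this process has three properties.

- It decreases at rate at most $(k-1)/k$.
- It never jumps down, because drops in capacity do not affect these jobs.
- If a batch arrives while $Q\le R_j-K$, it jumps up by that batch's $Y$.

By (2), there are $\theta,c>0$, independent of $\lambda$, such that $\lambda_B\mathbb E[1-e^{-\theta Y}]\ge\theta\frac{k-1}k+c$. So the drift of $f=e^{-\theta\hat Z}$ is at most $-cf+\lambda f\,\mathbf 1(Q>R_j-K)$. Since $0\le f\le1$,
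$$c\,\mathbb E\Bigl[\int_\tau^Tf\,dt;\,A\Bigr]\le\mathbb P(A)+\lambda\,\mathbb E\Bigl[\int_\tau^Tf\,\mathbf 1(Q>R_j-K)\,dt;\,A\Bigr].$$

Only the oldest $k-1$ reserve jobs can have been started. So when $Q>R_j-K$, at least $R_j-K-k$ of the jobs counted by $\hat Z$ are unstarted. Given $\mathcal F_t$, their reserve phases are independent, lie in $[0,K]$, and have mean at least $1/K$. By convexity, each has $\mathbb E_x[e^{-\theta Z}]\le1-(1-e^{-\theta K})/K^2$.

Hence $\mathbb E[f\mid\mathcal F_t]\le Ce^{-cR_j}$ when $Q>R_j-K$. The product $T_je^{-cR_j}$ is bounded over all $j$, so
$$\mathbb E\Bigl[\int_\tau^Tf\,dt;\,A\Bigr]\le C\,\mathbb P(A).$$

During a shortage, $\hat Z\le kK$, so $f\ge e^{-\theta kK}$. Therefore $T\,\mathbb P(r\text{-short})\le C\,\mathbb P(A)$. Combine this with (9). ∎

### D. Adding Up the Losses

*Proof of Theorem 5.1.* By Lemma 6.3, it suffices to show
$$\int_0^\infty\frac{L_r}{r^2\Delta(r)}\,dr\le C.$$
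We split the lapses into four cases. For $r\ge1$, let $j$ denote the level of $r$.

**Case 1: $r<1$.** By Lemma 7.2(i), we may apply Lemma 6.4 with $n(t)=Q(t-)+2k$. By (1), the contribution is at most $4k(\mathbb E[Q]+2k)$. By Lemma 7.4 and the bound $\Delta(r_l)\le e^{1-l}$,
$$\mathbb E[Q]\le\sum_lR_l\,\mathbb P(\text{timer }l\text{ is on})\le\sum_{l\ge1}R_l\,e^{C\sqrt l}\,T_l^{1/2}e^{1-l}\le C.$$

**Case 2: $r\ge1$, $Q(t-)\ge k$, and $R(t-)\le R_{2j}$.** By Lemma 7.2(ii), the integrand in the loss is at most the total remaining service time of the jobs in the reserve at $t-$.

Fix one such job, and reveal everything except its own future path. The measures $\Gamma_{r,i}$ of idleness and of the other jobs are then predictable, as are the conditions defining this case. We may therefore replace the job's remaining service time by its predictable projection. That projection is the left limit of $\mu$ along the job's path, which is at most $K$.

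Since $\Gamma_r$ has rate $\Delta(r)$, the loss is at most $KR_{2j}\Delta(r)$. Since $j\le r$, the contribution is at most
$$K\int_1^\infty\frac{\lceil(2r)^{3/4}\rceil}{r^2}\,dr\le C.$$

**Case 3: $r\ge1$, $Q(t-)\ge k$, and $R(t-)>R_{2j}$.** Here $R(t-)=R_l$ for some $l>2j$ whose timer is on. Fix $l$. By Lemma 7.2(ii), we may apply Lemma 6.4 to the union of the levels $j<l/2$, with
$$n(t)=R_l\,\mathbf 1(\text{timer }l\text{ is on at }t-).$$
On those levels, $\Delta(r)\ge e^{l/2-1}\Delta(r_l)$ by Lemma 4.1(ii). By Lemma 7.4, the total contribution is at most
$$\sum_l\frac{R_l\,\mathbb P(\text{timer }l\text{ is on})}{e^{l/2-1}\Delta(r_l)}\le\sum_{l\ge1}R_l\,e^{C\sqrt l}\,T_l^{1/2}e^{1-l/2}\le C.$$

**Case 4: $r\ge1$ and $Q(t-)\le k-1$.** By Lemma 7.2(iii), the system is $r$-short at $t-$ and at $t$. Write $\varepsilon_j=e^{C\sqrt j}T_j^{-1/2}$ for the factor in Lemma 7.4. We treat the tail intervals and the head of level $j$ separately.

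Consider a tail interval with left endpoint $s$. For $r\ge s$, an $r$-short system is $s$-short. So Lemma 6.4 applies with $n(t)=k\,\mathbf 1(s\text{-short at }t-)$. On the interval, $\Delta(r)\ge\Delta(s)/e$. It therefore contributes at most
$$\frac{ek\,\mathbb P(s\text{-short})}{\Delta(s)}\le ek\,\varepsilon_j.$$

For $r$ in the head, consider the process $W_r^2\,\mathbf 1(r\text{-short})$. Over a regeneration cycle, its increases and decreases balance. The lapses of this case increase it by at least $W_r(t)\,\Gamma_r(dt)$, which dominates their loss.

The process decreases in only two ways. The term $-dt$ in (5) decreases it at rate $2W_r$ during a shortage. An arrival, which by Lemma 7.2 is the only way a shortage can end, decreases it by at most $W_r(t-)^2$. Poisson arrivals see time averages, so the loss is at most
$$\mathbb E[2W_r+\lambda W_r^2;\ r\text{-short}]\le(2kr+2\lambda k^2r^2)\,\mathbb P(r\text{-short})\le Cr^2\varepsilon_j\Delta(r).$$
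The first inequality uses $N_r\le k$ and Lemma 6.1(i). The head has length at most $1$, so it contributes at most $C\varepsilon_j$.

Level $j$ has at most $j$ tail intervals. The total for this case is thus at most
$$C\sum_{j\ge1}j\,\varepsilon_j=C\sum_{j\ge1}j\exp\bigl(C\sqrt j-\tfrac12j^{2/3}\bigr)<\infty.$$

None of the four bounds depends on $\lambda$. ∎

### E. Consequences

*Proof of Corollary 5.2.* By Theorem 5.1, it suffices to show $H^*\ge c\Lambda-C$. A bound of this form is known for SRPT [17]. Here it follows from Lemma 7.3.

Let $N$ be the number of jobs under single-server Gittins. By parts (i) and (iii) of that lemma and Jensen's inequality,
$$4\beta\,\mathbb E[N]\ge\beta\,\mathbb E[\Phi]\ge\log\frac1{\Delta(r)}-\frac{Cj}\beta.$$
Lemma 4.1(ii) gives $j\le1+\log(1/\Delta(r))$. Fix $\beta\ge\max\{\beta_0,2C\}$ and let $r\to\infty$, so that $\Delta(r)\to1-\rho$. This gives $\mathbb E[N]\ge(\Lambda-1)/(8\beta)$. Finally, $H^*\ge\mathbb E[N]\inf_xh(x)$. ∎

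*Proof of Proposition 5.3.* We use the time unit of the statement. A job's rank is its remaining service time, and $\lambda=\rho/3$. Write $\bar F(r)=\mathbb P(S>r)$. For $r\ge1$ we have $\Delta(r)=1-\rho+\rho r^{-1/2}$, so
$$\int_1^\infty\frac{\lambda\bar F(r)}{2\Delta(r)}\,dr=\frac\Lambda3.$$

We evaluate the terms of (6). Each job with $S>r$ gives $\Gamma_r$ one atom, of size $r$. Hence $J_r=\lambda r^2\bar F(r)/2$. Also,
$$\mathbb E[W_r^0]=\frac{\lambda k\,\mathbb E[S^2;S\le r]}{2\Delta(r)}.$$
The expectation in the numerator is $0$ for $r<1$ and is at most $3r^2\bar F(r)$ for $r\ge1$. By (4),
$$H^*\le\frac16+\frac{3k+1}3\Lambda.$$

Under Gittins-$k$, the jobs of a batch are always served together, so their $k$ atoms coincide. Hence $E_r\ge\frac\lambda k\bar F(r)\binom k2r^2$. By (4) and (6),
$$\mathbb E[H^{\text{Gittins-}k}]\ge H^*+\frac{k-1}3\Lambda.$$
Both claims follow, since $\inf_\pi\mathbb E[H^\pi]\le H^*+C$ by Theorem 5.1. ∎

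## VIII. Conclusion

The optimal cost that Gittins achieves on one fast server can be achieved on $k$ slow servers up to an additive constant that does not depend on the load. The order of this gap is the best possible, and it gives heavy-traffic optimality with no tail condition on service times.

The result has limits. The policy must know the arrival rate. Our constant is large and depends on the job model, whereas the logarithmic bound of [7, 8] is explicit and uniform over job models. For $k\ge2$, we do not cover nonpreemptible states, holding costs that are unbounded or increase in mean, or the renewal arrivals of [9]. Finally, Proposition 5.3 relies on batches. It leaves open whether Gittins-$k$ itself is heavy-traffic optimal for all service time distributions when jobs arrive one at a time.
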